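\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pinA}{\mathcal{A}_{l,L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\lm}{\lambda}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Pinned elasticae in space forms]{Critical points and minimizers of convex bending energies among pinned curves in space forms}
\author{Claude}
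\date{Autonomous unpublished manuscript}
\keywords{Euler's elastica; $p$-elastica; space form; boundary value problem; uniqueness.}
\subjclass[2020]{49Q10, 53A04, 34B15}

\begin{abstract}
We study the energy $\int f(|\kappa|)\,ds$, with $f$ strictly convex, among curves of fixed length with pinned ends in a space form of any dimension. We list all critical points for general $f$ in Euclidean space, and for Euler's energy in every space form. In Euclidean space and on the sphere the minimizer is unique for general $f$, every length and every pair of endpoints, and we determine the number of its inflection points. In hyperbolic space uniqueness can fail: for $f(t)=t^p$ it holds for all boundary data if and only if $p\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the simply connected space form of dimension $n\ge2$ and curvature $c\in\{-1,0,1\}$. For a curve $\gamma$ in $M$ with arc length parameter $s$ and curvature vector $\kappa$, consider the bending energy
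\[
\W(\gamma):=\int_\gamma f(|\kappa|)\,ds .
\]
Throughout the paper we assume that
\begin{equation}\label{eq:f}
\begin{gathered}
f\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad f''>0\ \text{ on }(0,\infty),\\
f(0)=f'(0)=0,\qquad \lim_{t\to\infty}f'(t)=\infty .
\end{gathered}
\end{equation}
The model cases are Euler's energy $f(t)=t^2$ and the powers $f(t)=t^p$, $p>1$. Given $Q_0,Q_1\in M$ at distance $l\ge0$ and a length $L>l$, we set
\[
\pinA:=\big\{\gamma\in W^{2,1}(0,L;M)\ \big|\ |\gamma'|\equiv1,\ \gamma(0)=Q_0,\ \gamma(L)=Q_1\big\}.
\]
Yoshizawa \cite{Y} found all critical points of Euler's energy in $\pinA$ for $M=\R^2$, and proved that the minimizer is unique up to reflection. These results now cover all powers $t^p$ in $\R^n$ \cite{MYpin,GM}. The proofs use scaling and explicit elliptic or $p$-elliptic integrals, which leaves three questions.
\begin{itemize}
\item[(A)] \textit{What are the critical points if $f$ is not a power, or if $M$ is curved?}
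\item[(B)] \textit{For which $f$ and $M$ is the minimizer always unique?}
\item[(C)] \textit{Which critical point is the minimizer?}
\end{itemize}

To state our answers, let $S(t)=\sinh t,\ t,\ \sin t$ for $c=-1,0,1$, and let $C=S'$. A \textit{plane} is a complete totally geodesic surface. Fix an oriented complete geodesic $\Gamma$, the \textit{axis}, and a number $P>0$. An \textit{arch} is an arc with both ends on $\Gamma$, whose interior lies in an open half-plane bounded by $\Gamma$, and which satisfies
\begin{equation}\label{eq:arch}
f'(k)=P\,S(y).
\end{equation}
Here $y$ is the distance to $\Gamma$, the half-plane is oriented so that it lies to the left of $\Gamma$, and the curvature $k$ is positive for right turns. The \textit{advance} of an arch is the signed distance along $\Gamma$ from its initial point to its terminal point, taken modulo $2\pi$ if $c=1$. An arch is \textit{simple} if its interior has no self-intersection, and it is a \textit{half-wave} if it is transversal to $\Gamma$.

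A \textit{wave} is a planar $C^1$ curve made of $N\ge1$ congruent half-waves lying alternately on the two sides of $\Gamma$. A \textit{flat-core curve} is a $C^1$ curve made of $N\ge1$ congruent arches tangent to $\Gamma$, lying in arbitrary half-planes, and of $N+1$ possibly trivial segments of $\Gamma$. We write $\K(m)$, $\E(m)$ for the complete elliptic integrals and $\cn(\cdot,m)$ for the elliptic cosine of modulus $m$. The first theorem concerns (A).

\begin{theorem}\label{thm:1}
The critical points of $\W$ in $\pinA$ are exactly the geodesics, waves and flat-core curves that belong to $\pinA$. Moreover, the following holds up to congruence.

{\rm(i)} Let $c=0$. For $a>0$ there is a number $d_*(a)\in[-a,0)$, given in Section~\ref{sec:class}, with the following property. For each $N\in\N$ there is exactly one wave in $\pinA$ with $N$ half-waves of advance $l/N$, and in addition:
\begin{itemize}
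\item if $-l/N>d_*(L/N)$, there is exactly one wave with $N$ half-waves of advance $-l/N$, and no flat-core curve with $N$ arches;
\item otherwise there is no such wave, and flat-core curves with $N$ arches exist. Their arch and the total length of their segments are uniquely determined.
\end{itemize}
There are no other critical points.

{\rm(ii)} Let $f(t)=t^2$ and let $c$ be arbitrary. For $a>0$ and $m\in(0,1)$ put
\begin{gather*}
\beta=2\K(m)/a,\qquad k_{a,m}(s)=2m\beta\,\cn(\beta s-\K(m),m),\\
\lm=2c+2\beta^2(2m^2-1),\qquad P=\sqrt{\lm^2+16m^2(1-m^2)\beta^4},\\
d_a(m)=\int_0^a\frac{P\,(k_{a,m}^2-\lm)}{P^2-4c\,k_{a,m}^2}\,ds+
\begin{cases}0&\text{if }\beta^2>c,\\ 2\pi&\text{if }\beta^2<c.\end{cases}
\end{gather*}
Then $d_a$ extends to a decreasing homeomorphism from $(0,1)$ onto $(-a,a)$ if $c\le0$, and onto $(-a,\min\{a,2\pi-a\})$ if $c=1$. The non-geodesic critical points are the planar curves with curvature $k_{L/N,m}$ on $[0,L]$, where $N\in\N$ and
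\[
N\,d_{L/N}(m)=\pm l\qquad(\text{modulo $2\pi$ if $c=1$}).
\]
\end{theorem}

For $c\ge0$, questions (B) and (C) have a complete answer, with no restriction on $f$, $l$ or $L$ beyond those above.

\begin{theorem}\label{thm:2}
Let $c\in\{0,1\}$. Then $\W$ has a global minimizer in $\pinA$, and it is unique up to isometries fixing $Q_0$ and $Q_1$. If $n\ge3$, every local minimizer is global. The minimizer is as follows.
\begin{itemize}
\item[(i)] If $c=0$, it is a simple half-wave of advance $l$.
\item[(ii)] If $c=1$ and $\cos L=\cos l$, it is a geodesic.
\item[(iii)] If $c=1$ and $\cos L\ne\cos l$, let $N$ be the unique integer with
\begin{equation}\label{eq:N}
|L-N\pi|<\pi,\qquad (-1)^N(\cos L-\cos l)>0 .
\end{equation}
The minimizer is a wave with $N$ simple half-waves, so it has $N-1$ interior inflection points. The advance of each half-wave is $\pi-l/N$ for even $N$ and $\pi-(\pi-l)/N$ for odd $N$.
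\end{itemize}
\end{theorem}

The corresponding uniqueness statement is false in hyperbolic space. Among the powers, Euler's energy is exactly the borderline case.

\begin{theorem}\label{thm:3}
Let $c=-1$. Global minimizers of $\W$ in $\pinA$ exist, and each is a simple half-wave of advance $l$.
\begin{itemize}
\item[(i)] If $f(t)=t^p$ with $1<p\le2$, the minimizer is unique up to isometries fixing $Q_0$ and $Q_1$. If moreover $n\ge3$, every local minimizer is global.
\item[(ii)] If $f'(t)/t\to0$ as $t\downarrow0$, then for every sufficiently large $L$ there is $l\in(0,L)$ for which there are two non-congruent global minimizers.
\end{itemize}
In particular, for $f(t)=t^p$ uniqueness holds for all $l$ and $L$ if and only if $p\le2$.
\end{theorem}

Let us compare these results with earlier ones. For Euler's energy in Euclidean space, the case $l=0$ was treated by Miura \cite{Miura}, and the linear stability of pinned rods by Maddocks \cite{Mad}. Flat-core solutions were discovered by Watanabe \cite{Wat}. Miura and Yoshizawa \cite{MYpin} classified the pinned planar $p$-elasticae and proved uniqueness of the minimizer, and Gruen and Miura \cite{GM} extended this to $\R^n$. For $f(t)=t^p$ in $\R^n$ with $n\ge3$, local minimizers are global by \cite{MYflat}. The same paper shows that this fails in $\R^2$ for $p>2$, so the condition $n\ge3$ in Theorem~\ref{thm:2} cannot be removed. Thus the case $c=0$, $f(t)=t^p$ of Theorems~\ref{thm:1} and \ref{thm:2} is known.

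Nonlinear constitutive laws are classical in rod theory, see e.g.\ \cite{Ant}. For general $f$, necessary conditions for minimality in the plane were obtained in \cite{MYrig}. Elasticae in space forms were integrated by Langer and Singer \cite{LS}, who were mainly concerned with closed curves. We know of no earlier uniqueness theorem for the present problem when $f$ is not a power or when $c\neq0$.

Our proofs of Theorems~\ref{thm:2} and \ref{thm:3} use no explicit solutions. We first show that no tangent geodesic of a minimizer at an interior point passes through $Q_0$. This is an application of the cut-and-paste trick of Miura and Yoshizawa \cite{MYrig}, who also used rotations about a tangent line in \cite{MYflat}. It forces the arches to be simple and determines their number. Next we observe that the curvatures of two half-waves of equal length cross at most once on each half. For $c\ge0$ this leads to uniqueness through a comparison lemma in the spirit of Schur's theorem and Cauchy's arm lemma; see \cite{Sul,Ni,GS} for those results. For $c=-1$ we use a shooting argument, as in \cite{Y}, together with two integral identities. The use of Killing fields goes back to \cite{LS}.

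We do not characterize all densities $f$ for which uniqueness holds when $c=-1$, and for $c\ne0$ we count the critical points only for Euler's energy.

Section~\ref{sec:pre} contains the Euler--Lagrange equation and the comparison lemma. In Section~\ref{sec:rep} we study when a half-wave is determined by its length and advance, and we prove Theorem~\ref{thm:1}. Theorems~\ref{thm:2} and \ref{thm:3} are proved in Section~\ref{sec:min}.

\section{Preliminaries}\label{sec:pre}

Let $h(w):=\int_0^w(f')^{-1}(t)\,dt$ be the Legendre transform of $f$. It also satisfies \eqref{eq:f}. We extend $f$ and $h$ to even functions on $\R$.

\subsection{Euler--Lagrange equation}

A unit speed curve starting at $Q_0$ is determined by two data: an orthonormal frame at $Q_0$ with first vector $\gamma'(0)$, and the components $\bk\in L^1(0,L;\R^{n-1})$ of $\kappa$ in the resulting parallel normal frame. The moving frame solves a linear differential equation in the isometry group, so $\gamma(L)$ depends smoothly on these data.

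For $u,v\in T_QM$, let $R_Q(u,v)$ be the Killing field that vanishes at $Q$ and has derivative $\xi\mapsto\langle u,\xi\rangle v-\langle v,\xi\rangle u$ there. A \textit{variation} of $\gamma$ is a pair $(Z,v)$. Here $Z$ is a Killing field vanishing at $Q_0$, which rotates the initial frame. The field $v$, which is added to $\kappa$, is bounded and normal, and is supported in a set where $\kappa$ is bounded. Bending at $\gamma(s)$ rotates the rest of the curve about that point, so
\begin{equation}\label{eq:var}
\delta\gamma(L)=Z(Q_1)+\int_0^LR_{\gamma(s)}(\gamma'(s),v(s))(Q_1)\,ds,\qquad
\delta\W=\int_0^L\langle\bw,v\rangle\,ds,
\end{equation}
where $\bw:=f'(|\kappa|)\kappa/|\kappa|$, and $\bw:=0$ where $\kappa=0$.

\begin{definition}
Let $\gamma\in\pinA$ have finite energy. We call $\gamma$ a \textit{critical point} if $\delta\W=0$ for all variations with $\delta\gamma(L)=0$. We call it a \textit{local minimizer} if it minimizes $\W$ among the curves in $\pinA$ whose initial frame is close to that of $\gamma$ and whose $\bk$ is $L^\infty$-close to that of $\gamma$.
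\end{definition}

For $f(t)=t^p$, every $W^{2,p}$-local minimizer is a local minimizer in this sense.

Let $\Gamma$ be an oriented geodesic with unit tangent $\tau$. For every Killing field $Z$, the function $\langle Z,\tau\rangle$ is constant on $\Gamma$. Let $\omega_Q(u,v)$ be this constant for $Z=R_Q(u,v)$. Then $\omega$ is a smooth $2$-form on $M$ that vanishes at the points of $\Gamma$. For $Q\notin\Gamma$, let $\Sigma_Q$ be the plane containing $\Gamma$ and $Q$, oriented so that $Q$ is to the left of $\Gamma$. If $u\perp\Sigma_Q$, then $R_Q(u,v)$ is normal to $\Sigma_Q$ along $\Sigma_Q$, so $\omega_Q(u,v)=0$. The unit counterclockwise rotation of $\Sigma_Q$ about $Q$ moves a nearest point of $\Gamma$ with velocity $S(y)\tau$, where $y=\operatorname{dist}(Q,\Gamma)$. Hence
\begin{equation}\label{eq:omega}
\omega_Q=S(y)\cdot(\text{area form of }\Sigma_Q),
\end{equation}
where the area form is composed with the orthogonal projection onto $T_Q\Sigma_Q$.

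\begin{lemma}\label{lem:EL}
Let $\gamma\in\pinA$ have finite energy and not be a geodesic. Then $\gamma$ is critical if and only if there are $P>0$ and an oriented geodesic $\Gamma$ through $Q_0$ and $Q_1$ such that
\begin{equation}\label{eq:EL}
\langle\bw,\cdot\,\rangle=-P\,\omega(\gamma',\cdot\,).
\end{equation}
In that case $\gamma\in C^2$ and $\bw\in C^1$. If $\gamma$ is a local minimizer, then it is critical.
\end{lemma}

\begin{proof}
By linear algebra, $\gamma$ is critical if and only if $\delta\W+\langle\xi,\delta\gamma(L)\rangle\equiv0$ for some $\xi\in T_{Q_1}M$. As $\bw\not\equiv0$, we have $\xi=P\tau$ with $P>0$ and $|\tau|=1$. Let $\Gamma$ be the geodesic through $Q_1$ with direction $\tau$. By \eqref{eq:var}, the variations $(Z,0)$ give $\omega_{Q_0}=0$, that is, $Q_0\in\Gamma$. The variations $(0,v)$ give \eqref{eq:EL}. These steps are reversible. By \eqref{eq:EL}, $\bw$ is continuous. Hence so is $\kappa=h'(|\bw|)\bw/|\bw|$, and \eqref{eq:EL} then gives $\bw\in C^1$.

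The map $(Z,v)\mapsto\delta\gamma(L)$ is onto. Otherwise some unit vector $\tau$ is orthogonal to its image, and the same computation gives $Q_0\in\Gamma$ and $\omega(\gamma',\cdot)=0$. Then $\gamma'\perp\Sigma_\gamma$ off $\Gamma$, so $y$ is locally constant off $\Gamma$. Thus $\gamma\subset\Gamma$, which is excluded. Since $\W$ is $C^1$ on finite-dimensional spaces of variations, the Lagrange multiplier rule shows that local minimizers are critical.
\end{proof}

\subsection{Waves and flat-core curves}

We identify a plane with the component of $\{\xi_0^2+c(\xi_1^2+\xi_2^2)=1\}\subset\R^3$ containing $(1,0,0)$. A curve with right unit normal $\bn$ then satisfies $\gamma''=k\bn-c\gamma$ and $\bn'=-k\gamma'$. For every linear function $\ell$ on $\R^3$, the vector $(v_1,v_2,v_3)=(\ell(\gamma),\ell(\gamma'),\ell(\bn))$ solves
\begin{equation}\label{eq:lin}
v_1'=v_2,\qquad v_2'=kv_3-cv_1,\qquad v_3'=-kv_2,
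\end{equation}
and $cv_1^2+v_2^2+v_3^2$ is constant. If $y$ is the signed distance to a geodesic, then $S(y)$ is such a linear function, and the constant is $1$.

Apply this to $\ell=PS(y)$ on an arch, and put $w:=f'(k)=v_1$. Let $J$ be the Killing field of unit translations along $\Gamma$. Then $v_3=-P\langle J,\gamma'\rangle$ and $v_3'=-(h(w))'$. So there is a constant $\lm$ such that
\begin{gather}
P\langle J,\gamma'\rangle=h(w)-\lm,\label{eq:J}\\
w''+cw+h'(w)\big(h(w)-\lm\big)=0,\label{eq:ode}\\
w'^2=F(w):=P^2-cw^2-(h(w)-\lm)^2=b^2+2\lm h(w)-h(w)^2-cw^2.\label{eq:F}
\end{gather}
If $\alpha\in[0,\pi]$ is the angle between $\gamma'$ and $\Gamma$ at either end, then
\begin{equation}\label{eq:alpha}
\lm=-P\cos\alpha,\qquad b=w'(0)=P\sin\alpha .
\end{equation}

Equation \eqref{eq:ode} is locally Lipschitz for $w>0$, so $w$ is symmetric about each interior zero of $w'$. Two such zeros would make $w$ periodic and positive. Hence $w'$ has exactly one interior zero, at the midpoint, which we call the \textit{vertex}. There $w''<0$, since $w$ is not constant. The maximum $W$ of $w$ is the first positive zero of $F$, and the length of the arch is $2T$, where
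\begin{equation}\label{eq:T}
T=\int_0^W\frac{dw}{\sqrt{F(w)}} .
\end{equation}
Thus $(P,\lm)$ determines the arch up to congruence. The value $\alpha=0$ is impossible, because then $F(w)\le w^2$ and \eqref{eq:T} diverges.

\begin{proposition}\label{prop:str}
The non-geodesic critical points are the waves and the flat-core curves in $\pinA$.
\end{proposition}

\begin{proof}
By \eqref{eq:omega}, waves and flat-core curves satisfy \eqref{eq:EL}. Conversely, assume \eqref{eq:EL}. Then $\kappa$ vanishes on $\Gamma$ and is tangent to $\Sigma_\gamma$ off $\Gamma$. A Killing field $Z$ that vanishes on $\Gamma$ is normal to $\Sigma_Q$ at $Q$, and such fields span the normal space. Since $\langle Z,\gamma'\rangle'=\langle Z,\kappa\rangle=0$ and $Z(Q_0)=0$, we get $\langle Z,\gamma'\rangle\equiv0$. So each component of $\{s:\gamma(s)\notin\Gamma\}$ is mapped into one half-plane, and it gives an arch by \eqref{eq:omega} and \eqref{eq:EL}.

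The $C^1$ function $h(|\bw|)-P\langle J,\gamma'\rangle$ has zero derivative inside the arches by \eqref{eq:J}, and also on $\Gamma$, where $\kappa=0$. Hence all arches have the same $\lm$. They are therefore congruent and finite in number, and $\gamma$ always meets $\Gamma$ at the same angle $\alpha$. If $\alpha<\pi$ we obtain a wave, and if $\alpha=\pi$ a flat-core curve.
\end{proof}

\begin{remark}\label{rem:conv}
(1) Let $w$ solve \eqref{eq:ode} with $w(0)=w(a)=0$, $w>0$ on $(0,a)$ and $w'(0)=b>0$. Define $P$ and $\alpha$ by \eqref{eq:alpha}. Then the curve with curvature $h'(w)$ that leaves $\Gamma$ to the left at angle $\alpha$ is a half-wave. Indeed, $(w,w',\lm-h(w))$ and the vector associated with $\ell=PS(y)$ solve \eqref{eq:lin} with the same initial value.

(2) Consider a $C^1$ family of half-waves of fixed length $a$ with advance $d$, and denote the derivative in the parameter by a dot. By \eqref{eq:var} and \eqref{eq:omega},
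\begin{equation}\label{eq:ddot}
P\dot d=-\int_0^aw\,\dot k\,ds .
\end{equation}
\end{remark}

\subsection{Simple arches}

Fix $T>0$. Let $\KK$ be the set of continuous nonincreasing functions $k$ on $[0,T]$ with $k>0$ on $[0,T)$ and $k(T)=0$, with the uniform topology. The curvature of an arch of length $2T$ belongs to $\KK$ when written as a function of the arc length $r$ from the vertex.

Given $k\in\KK$, consider the planar curve with curvature $k$ that leaves a geodesic $\Lambda$ orthogonally at $r=0$. Together with its mirror image in $\Lambda$ it forms a symmetric arc of length $2T$. Let $x$ be the signed distance to $\Lambda$, and let $(\zeta,\zeta',\nu)$ be the solution of \eqref{eq:lin} for $\ell=S(x)$. It starts at $(0,1,0)$, and an integration by parts gives
\begin{equation}\label{eq:nu}
\nu(r)=-k(r)\zeta(r)+\int_0^r\zeta\,dk .
\end{equation}
This identity is familiar from proofs of the four-vertex theorem. Set
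\[
\Sim:=\{k\in\KK:\ \zeta>0\text{ on }(0,T)\}.
\]
For $k\in\Sim$, \eqref{eq:nu} gives $\nu<0$ on $(0,T]$. In particular $x<\pi/2$ if $c=1$. We may therefore use Fermi coordinates $(x,z)$ about $\Lambda$, with metric $dx^2+C(x)^2dz^2$. Writing $\zeta'=C(x)\cos\vp$ and $\nu=-C(x)\sin\vp$, we have $0<\vp<\pi$ on $(0,T]$ and
\begin{equation}\label{eq:fermi}
x'=\cos\vp,\qquad z'=\frac{\sin\vp}{C(x)},\qquad \vp'=k+c\,\frac{S(x)}{C(x)}\sin\vp,
\end{equation}
with $x=z=\vp=0$ at $r=0$. Put $X:=x(T)$, $Y:=z(T)$ and $\alpha:=\vp(T)$.

\begin{lemma}\label{lem:S}
The set $\Sim$ is open and closed in $\{k\in\KK:\zeta(T)\ge0\}$. If $k\in\Sim$ and $c=1$, then $Y<\pi$. For $k\in\Sim$, any variation $\dot k$ and any $z_0\in\R$,
\begin{equation}\label{eq:adj}
\int_0^T\dot k\,C(x)S(z_0-z)\,dr=C(X)S(z_0-Y)\,\dot\alpha-C(z_0-Y)\,\dot X .
\end{equation}
\end{lemma}

\begin{proof}
Let $k\in\KK$ be a limit of elements of $\Sim$, so that $\zeta\ge0$. At a zero of $\zeta$ in $(0,T)$ we would have $\zeta'=0$, hence $\nu=\pm1$, hence $\nu=-1$ by \eqref{eq:nu}. Then $\zeta''=-k<0$ there, a contradiction. This proves closedness.

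Next let $\tilde k\in\KK$ be close to $k\in\Sim$, with $\tilde\zeta(T)\ge0$, and fix a small $\delta>0$. Then $\tilde\zeta>0$ on $(0,T-\delta]$, and $\tilde\zeta''+c\tilde\zeta=\tilde k\tilde\nu\le0$ on $[T-\delta,T]$. The maximum principle gives $\tilde\zeta>0$ on $[T-\delta,T)$. This proves openness.

Let $c=1$ and regard $U=\tan x$ as a function of $z$. By \eqref{eq:fermi}, $U_z=\cot\vp/\cos x$ and $U_{zz}+U=-k/\sin^3\vp$. So $U\cos z-U_z\sin z$ is strictly increasing for $0<z<\min\{Y,\pi\}$. It tends to $0$ as $z\downarrow0$, because $\vp\sim k(0)r$ and $z=O(r^2)$. If $Y\ge\pi$, its value at $z=\pi$ would be $-U\le0$, which is impossible.

Finally, the linearization of \eqref{eq:fermi} reads
\[
\dot x'=-\dot\vp\sin\vp,\qquad
\dot\vp'=\dot k+\frac{c\sin\vp}{C(x)^2}\,\dot x+\frac{cS(x)\cos\vp}{C(x)}\,\dot\vp .
\]
Using $C'=-cS$ we obtain
$\big(C(x)S(z_0-z)\dot\vp-C(z_0-z)\dot x\big)'=\dot k\,C(x)S(z_0-z)$,
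which integrates to \eqref{eq:adj}.
\end{proof}

An arch is symmetric about the normal geodesic $\Lambda$ at its vertex, so it is simple if and only if its curvature belongs to $\Sim$. Suppose that this is the case. The linear function $S(y)$ is invariant under the reflection in $\Lambda$, is positive at the vertex, and vanishes at $(X,Y)$. Hence
\begin{equation}\label{eq:Sy}
S(y)=C(x)S(Y-z).
\end{equation}
So $\Gamma$ is the geodesic $z=Y$, oriented by increasing $x$, and the two definitions of $\alpha$ agree. As $\alpha<\pi$, \textit{every simple arch is a half-wave}. Its advance is $2X\ge0$, and $2X<\pi$ if $c=1$.

Part (i) of the next lemma is a special case of Schur's comparison theorem. We prove it because the same deformation gives (ii).

\begin{lemma}\label{lem:cmp}
Let $k_1,k_2\in\KK$.
\begin{itemize}
\item[(i)] If $k_2\in\Sim$, $k_1\le k_2$ and $k_1\ne k_2$, then $k_1\in\Sim$ and $X_1>X_2$.
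\item[(ii)] Let $k_1,k_2\in\Sim$ and $X_1=X_2$. If $k_2>k_1$ on $[0,r_*)$ and $k_2<k_1$ on $(r_*,T)$ for some $r_*\in(0,T)$, then $\alpha_2<\alpha_1$.
\item[(iii)] If $c=1$, then $X<T<\pi-X$ for every $k\in\Sim$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Follow the segment from $k_2$ to $k_1$, which lies in $\KK$. At each of its points that belongs to $\Sim$, formula \eqref{eq:adj} with $z_0=Y$ gives $\dot X>0$. Thus $\zeta(T)$ increases there, and by Lemma~\ref{lem:S} the segment never leaves $\Sim$.

(ii) For $\sigma,t\in[0,1]$ put
\[
k_{\sigma,t}:=k_1+\sigma\max\{k_2-k_1,0\}-t\max\{k_1-k_2,0\}.
\]
On each side of $r_*$ this is a convex combination of $k_1$ and $k_2$, so $k_{\sigma,t}\in\KK$. Fix $t$. By (i), $k_{0,t}\in\Sim$ and $X(k_{0,t})\ge X_1$. As $\sigma$ increases, $k_{\sigma,t}$ stays in $\Sim$ at least until $X$ reaches $X_1$, by Lemma~\ref{lem:S}. This value is reached at some $\sigma(t)\le1$. Otherwise $k_{1,t}\in\Sim$ and $X(k_{1,t})>X_2$, which contradicts (i) because $k_{1,t}\ge k_2$.

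By (i), $\sigma(t)$ is the only $\sigma$ with $k_{\sigma,t}\in\Sim$ and $X(k_{\sigma,t})=X_1$. So $\sigma(0)=0$ and $\sigma(1)=1$, and $\sigma$ is continuous because $\Sim$ is closed. By \eqref{eq:adj} we have $\partial_\sigma X<0<\partial_tX$, so $\sigma$ is $C^1$ with $\sigma'>0$. Along the path $k_{\sigma(t),t}$ we have $\dot X=0$, and $\dot k$ is positive on $[0,r_*)$ and negative on $(r_*,T)$. Take $z_0=z(r_*)$ in \eqref{eq:adj}. The left side is positive and $S(z_0-Y)<0$. Hence $\dot\alpha<0$.

(iii) By (i), $tk\in\Sim$ for $0<t\le1$, and $\zeta(T)$ increases strictly as $t$ decreases. As $t\downarrow0$ we have $\zeta(r)\to\sin r$. Hence $T\le\pi$ and $\sin X<\sin T$, which gives the claim.
\end{proof}

\section{Representation of critical points}\label{sec:rep}

\subsection{Half-waves in nonnegative curvature}

\begin{proposition}\label{prop:pos}
Consider two half-waves with the same length and the same advance. If $c=0$, or if $c=1$ and both are simple, then they are congruent.
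\end{proposition}

\begin{proof}
Let the length be $2T$. For $c=0$, the comparisons of $X$ and $\alpha$ in Lemma~\ref{lem:cmp}\,(i),\,(ii) hold for all half-waves, simple or not. Indeed, the tangent angle $\vp(r)=\int_0^rk$ lies in $[0,\pi)$ because $w'\neq0$ away from the vertex, and half the advance is $X=\int_0^T\cos\vp\,dr$. In case (i) we have $\vp_2\ge\vp_1$ and $\vp_2\ne\vp_1$, so $X_2<X_1$. In case (ii), $\vp_2-\vp_1$ first increases and then decreases, so $\alpha_2\ge\alpha_1$ would again give $X_2<X_1$.

Suppose that the half-waves are not congruent, and let $W_1\le W_2$. The functions $w_i(s)$ increase on $[0,T]$, with inverses $s_i(w)=\int_0^wF_i^{-1/2}$. By \eqref{eq:F},
\[
F_2-F_1=b_2^2-b_1^2+2(\lm_2-\lm_1)h(w)
\]
is an affine function of $h(w)$, and it is nonnegative at $W_1$. If $b_2\ge b_1$, then $F_2\ge F_1$ on $[0,W_1]$. This gives $w_2\ge w_1$ and so $k_2\ge k_1$, contrary to Lemma~\ref{lem:cmp}\,(i). Therefore
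\begin{equation}\label{eq:blm}
b_2<b_1,\qquad\lm_2>\lm_1 .
\end{equation}
If $W_1=W_2$, then $F_2<F_1$ on $[0,W_1)$, which contradicts \eqref{eq:T}. So $W_1<W_2$.

On $[0,W_1]$ the function $s_2-s_1$ starts at $0$, increases, and then decreases to $s_2(W_1)-T<0$. Thus $k_2-k_1$ changes sign exactly once, and it is positive on the side of the vertex. Lemma~\ref{lem:cmp}\,(ii) gives $\alpha_2<\alpha_1$. By \eqref{eq:alpha} this means $\lm_2/b_2<\lm_1/b_1$, which is compatible with \eqref{eq:blm} only if $\lm_1<\lm_2<0$. Since $P^2=\lm^2+b^2$, it follows that $P_2<P_1$.

As $\lm_i<0$, the equation $F_i(W_i)=0$ can be written as
\[
\frac{h(W_i)}{P_i}+\cos\alpha_i=\sqrt{1-c\,\frac{W_i^2}{P_i^2}} .
\]
We have shown that $W_2>W_1$, $P_2<P_1$ and $\alpha_2<\alpha_1$. So the left side is strictly larger for $i=2$ than for $i=1$. The right side is not, because $c\ge0$. This is a contradiction.
\end{proof}

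\subsection{Half-waves in the hyperbolic plane}

\begin{proposition}\label{prop:neg}
Let $c=-1$ and $f(t)=t^p$ with $1<p\le2$. Then two half-waves with the same length and the same advance are congruent.
\end{proposition}

\begin{proof}
Here $h$ is a multiple of $|w|^q$ with $q=p/(p-1)\ge2$. In particular $h\in C^2(\R)$. Fix the length $2T$.

\smallskip\noindent\textbf{Step 1.} \textsl{Shooting from the vertex.}
Put $\mu=h(W)-\lm$ and $\Delta(w)=h(W)-h(w)$. Since $F(W)=0$,
\[
F=\Delta\,(2\mu-G),\qquad G(w):=\Delta(w)+\frac{W^2-w^2}{\Delta(w)},
\]
and $G$ extends continuously to $[0,W]$. By Remark~\ref{rem:conv}\,(1), a pair $(W,\mu)$ with $W>0$ comes from a half-wave if and only if $F>0$ on $[0,W)$ and $F'(W)<0$. This means $2\mu>\max G$.

The integral \eqref{eq:T} has $\mu$-derivative $-\int_0^W\Delta F^{-3/2}\,dw<0$, and it tends to $0$ as $\mu\to\infty$. When $2\mu=\max G$, the $C^2$ function $F$ has a double zero in $[0,W]$; note that $F'(0)=0$. So the integral tends to $\infty$ as $2\mu\downarrow\max G$. Hence for each $W>0$ there is exactly one half-wave of length $2T$. The solution of \eqref{eq:ode} issuing from the vertex is $C^1$ in $(W,\mu)$, and so is its first zero. By the implicit function theorem, these half-waves form a $C^1$ family in $W\in(0,\infty)$. It suffices to show that $\dot d\ne0$, where the dot denotes $\partial/\partial W$.

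\smallskip\noindent\textbf{Step 2.} \textsl{The linearized equation.}
All integrals below are over $s\in[0,T]$, and $h$ stands for $h(w)$. The function $u=\dot w$ satisfies $u(0)=0$, $u'(0)=\dot b$, $u(T)=1$, $u'(T)=0$, and
\[
\mathcal Lu:=u''+\big(-1+k^2+h''(w)(h-\lm)\big)u=\dot\lm k .
\]
Since $w\dot k=wh''(w)u=(q-1)ku$, formula \eqref{eq:ddot} gives $P\dot d=-2(q-1)\int ku$. Suppose, for a contradiction, that $\int ku=0$.

Differentiating \eqref{eq:F} with respect to $W$ gives
\[
w'^2\,(u/w')'=w'u'-w''u=b\dot b+\dot\lm h .
\]
The right side is affine in $h$, and at $s=T$ it equals $-w''(T)>0$. If $\dot b\ge0$, it is positive on $(0,T]$. Then $u>0$, which is impossible. Hence $\dot b<0<\dot\lm$, and there is $s_*\in(0,T)$ such that $u<0$ on $(0,s_*)$ and $u>0$ on $(s_*,T]$. As $q\ge2$, the quotient $w/k$ is nonincreasing in $s$. Therefore
\begin{equation}\label{eq:uw}
\int uw=\int ku\,\Big(\frac wk-\frac wk(s_*)\Big)\le0 .
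\end{equation}

\smallskip\noindent\textbf{Step 3.} \textsl{Two identities.}
From \eqref{eq:ode} and $kw=qh$ we get $\mathcal Lw=(2q-2)kh-(q-2)\lm k$. The boundary conditions give $\int u\mathcal Lw=\int w\mathcal Lu$, that is,
\begin{equation}\label{eq:id1}
(2q-2)\int ukh=q\dot\lm\int h .
\end{equation}
Next let $\psi=(s-T)w'$. Since $\mathcal Lw'=0$, we have $\mathcal L\psi=2w''=2w-2k(h-\lm)$. Also $\int\psi k=-\int h$, $\psi(T)=\psi'(T)=0$ and $\psi(0)=-Tb$. Green's formula for $u$ and $\psi$ yields
\[
2\int uw-2\int ukh+\dot\lm\int h=-Tb\dot b .
\]
Combining this with \eqref{eq:id1}, we obtain
\[
2\int uw=\frac{\dot\lm}{q-1}\int h-Tb\dot b>0,
\]
which contradicts \eqref{eq:uw}.
\end{proof}

\subsection{Characterization of critical points}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The first assertion is Proposition~\ref{prop:str}. A wave with $N$ half-waves of length $a=L/N$ and advance $d$ can be placed in $\pinA$ if and only if $Nd=\pm l$, modulo $2\pi$ if $c=1$.

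(i) Let $g=h'\circ h^{-1}$, an increasing homeomorphism of $[0,\infty)$. On the first half of an arch, the angle $\theta$ between $\gamma'$ and $\Gamma$ decreases from $\alpha$ to $0$, and $k=g(P(\cos\theta-\cos\alpha))$ by \eqref{eq:J}. Half the length and half the advance are therefore
\[
T(P,\alpha)=\int_0^\alpha\frac{d\theta}{g(P(\cos\theta-\cos\alpha))},\qquad
X(P,\alpha)=\int_0^\alpha\frac{\cos\theta\,d\theta}{g(P(\cos\theta-\cos\alpha))}.
\]
In \eqref{eq:T} we now have
\[
F=\big(h(W)-h(w)\big)\big(P(1+\cos\alpha)+h(w)\big),\qquad h(W)=P(1-\cos\alpha).
\]
Substitute $w=Wt$ and use $h(W)-h(Wt)\ge(1-t)h(W)$. By dominated convergence, $T$ and $X$ are finite and continuous for $0<\alpha<\pi$. If
\begin{equation}\label{eq:int}
\int_0^1\frac{dw}{\sqrt{h(w)}}<\infty,
\end{equation}
this remains true up to $\alpha=\pi$. If \eqref{eq:int} fails, then $T(P,\pi)=\infty$. Whenever it is finite, $T(\cdot,\alpha)$ decreases strictly from $\infty$ to $0$.

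So for each $\alpha\in(0,\pi)$ there is exactly one $P(\alpha)$ with $2T=a$. The advance $d(\alpha)$ of the resulting half-wave is continuous in $\alpha$, and it is injective by Proposition~\ref{prop:pos}. Since $a\cos\alpha<d(\alpha)<a$, it decreases from $a$ to a limit, which we call $d_*(a)$. There are two cases.

Suppose that \eqref{eq:int} fails. Then there are no flat-core curves, and $P(\alpha)\to\infty$ as $\alpha\to\pi$ by Fatou's lemma. For each $\delta>0$, the length of the part where $\theta\le\pi-\delta$ therefore tends to $0$. Hence $d_*(a)=-a$.

Suppose that \eqref{eq:int} holds. Then $P(\alpha)$ tends to the solution $P_*(a)$ of $2T(P_*,\pi)=a$, and $d_*(a)=2X(P_*(a),\pi)$. We have $-T(P,\pi)<X(P,\pi)<0$ for all $P$, because $1/g(P(1+\cos\theta))$ increases with $\theta$. The segments of a flat-core curve run against the orientation of $\Gamma$, so its total advance is negative. Hence such a curve with $N$ arches exists in $\pinA$ if and only if, for some $P$,
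\[
2N(T+X)(P,\pi)=L-l\qquad\text{and}\qquad 2NT(P,\pi)\le L .
\]
The function $(T+X)(\cdot,\pi)$ decreases strictly from $\infty$ to $0$, so the equation determines $P$. The inequality says that $P\ge P_*(L/N)$. This is equivalent to $(L-l)/N\le L/N+d_*(L/N)$, that is, to $-l/N\le d_*(L/N)$. This proves (i).

(ii) Now $w=2k$ and $h(w)=k^2$. If $\alpha=\pi$, then $F=O(w^2)$ and \eqref{eq:T} diverges, so there are no flat-core curves. Equation \eqref{eq:ode} becomes $2k''+k^3-(\lm-2c)k=0$. It is solved by $2m\beta\,\cn(\beta s-\K(m),m)$ when
\[
\lm-2c=2\beta^2(2m^2-1),\qquad k'(0)=2m\sqrt{1-m^2}\,\beta^2 .
\]
These formulas define a bijection from $(0,1)\times(0,\infty)$ onto $\R\times(0,\infty)$. By Remark~\ref{rem:conv}\,(1), the half-waves of length $a$ are thus exactly the curves with curvature $k_{a,m}$, and $\lm$ and $P$ are as stated. Their energy is
\[
\frac{16}{a}\,\K(m)\big(\E(m)-(1-m^2)\K(m)\big).
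\]
This has positive derivative in $m$, since $\K'>0$ and $(\E-(1-m^2)\K)'=m\K$; see \cite[Section~2.2]{Y}. By \eqref{eq:ddot}, the advance has negative derivative in $m$.

By \eqref{eq:J}, the coordinate along $\Gamma$ has derivative
\[
\frac{\langle J,\gamma'\rangle}{|J|^2}=\frac{P(k^2-\lm)}{P^2-cw^2}.
\]
So $d_a(m)$ is the advance whenever the denominator does not vanish. Put $\mu:=h(W)-\lm=2(\beta^2-c)$, so that $P^2=\mu^2+cW^2$. The denominator can vanish only if $\mu=0$. This happens only for $c=1$ and $a>\pi$, and then for a single value $m_0$. Near $m_0$ the integrand is
\[
\frac{P\mu}{\mu^2+W^2-w^2}-\frac P4\cdot\frac{W^2-w^2}{\mu^2+W^2-w^2}.
\]
The integral of the second term is continuous at $m_0$. At $m_0$ we have $P=W$ and $w''(a/2)=-W$, so $W^2-w^2\sim W^2(s-a/2)^2$. Hence the integral of the first term tends to $\pm\pi$ as $\mu\to0^\pm$. The term $2\pi$ in the definition of $d_a$ cancels this jump. Thus $d_a$ is continuous and strictly decreasing.

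As $m\to1$ we have $\beta\to\infty$, $\lm\sim P\sim2\beta^2$, and $k(s)/\beta\to0$ for $s\ne a/2$. By dominated convergence, $d_a\to-a$. As $m\to0$ we have $k\to0$ uniformly. If $c\le0$ or $a\le\pi$, the distance between the ends is less than $a$ for all $m$, and it tends to $a$. Hence $-a<d_a<a$ and $d_a\to a$. If $c=1$ and $a>\pi$, then $\lm$ and $P$ tend to $2(1-\pi^2/a^2)>0$, so $d_a\to2\pi-a$. This proves (ii).
\end{proof}

\section{Comparison among critical curves}\label{sec:min}

\subsection{The shape of minimizers}

We call $\gamma\in\pinA$ \textit{minimal} if it is a global minimizer, or if $n\ge3$ and it is a local minimizer. Global minimizers exist by Appendix~\ref{app}.

\begin{lemma}\label{lem:tan}
Let $\gamma$ be minimal and not a geodesic, with axis $\Gamma$. Let $s_0\in(0,L)$, and suppose that $\gamma(s_0)\notin\Gamma$ or that $\gamma$ is transversal to $\Gamma$ at $s_0$. Then the tangent geodesic at $s_0$ does not pass through $Q_0$.
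\end{lemma}

\begin{proof}
Put $e=\bw(s_0)$ in the first case and $e=\nabla_s\bw(s_0)$ in the second. Then $e$ is a nonzero normal vector. Choose an isometry $\Phi$ that fixes the tangent geodesic pointwise and moves $e$. If $n\ge3$, we can take $\Phi$ arbitrarily close to the identity.

Suppose that the tangent geodesic contains $Q_0$, and replace $\gamma$ by $\Phi\circ\gamma$ on $[0,s_0]$. The new curve belongs to $\pinA$ and has the same energy, so it is again minimal. In the local case this holds for $\Phi$ close to the identity, because $\kappa$ is bounded. But for the new curve, either $\bw$ or its derivative jumps at $s_0$. This contradicts Lemma~\ref{lem:EL}.
\end{proof}

\begin{proposition}\label{prop:shape}
Let $\gamma$ be minimal and not a geodesic. Then $\gamma$ is a wave with $N$ simple half-waves of advance $d$. If $c\le0$, then $N=1$ and $d=l$. If $c=1$, then $N$ satisfies \eqref{eq:N} and $d$ is as in Theorem~\ref{thm:2}\,{\rm(iii)}.
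\end{proposition}

\begin{proof}
By Lemma~\ref{lem:EL} and Proposition~\ref{prop:str}, $\gamma$ is a wave or a flat-core curve. In the plane of its first arch, choose linear coordinates $\gamma=(\gamma_0,\gamma_1,\gamma_2)$ such that $Q_0=(1,0,0)$, the axis is $t\mapsto(C(t),S(t),0)$, and $\gamma_2>0$ on this arch. The function
\[
D:=\det(Q_0,\gamma,\gamma')=\gamma_1\gamma_2'-\gamma_2\gamma_1'
\]
vanishes exactly where the tangent geodesic passes through $Q_0$. By Lemma~\ref{lem:tan}, $\gamma_1/\gamma_2$ is strictly monotone inside the arch. Hence the arch is simple, and so it is a half-wave. Therefore $\gamma$ is a wave and $d\ge0$, with $d<\pi$ if $c=1$.

Now the whole curve lies in this plane, and $D\ne0$ on $(0,L)$ by Lemma~\ref{lem:tan}. At the junctions,
\[
D(jL/N)=(-1)^jS(jd)\sin\alpha,\qquad j=1,\dots,N .
\]
The value for $j=1$ is nonpositive, so $D<0$ on $(0,L)$ if $N\ge2$. In every case we obtain
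\begin{equation}\label{eq:sign}
(-1)^jS(jd)<0\quad(1\le j<N),\qquad(-1)^NS(Nd)\le0 .
\end{equation}
If $c\le0$ and $N\ge2$, then $j=1$ gives $d>0$, and $j=2$ gives a contradiction. So $N=1$ and $d=l$.

Let $c=1$ and $\varepsilon:=\pi-d\in(0,\pi]$. Then \eqref{eq:sign} says that $\sin j\varepsilon>0$ for $1\le j<N$ and $\sin N\varepsilon\ge0$. By induction on $j$, this gives $N\varepsilon\le\pi$. By Lemma~\ref{lem:cmp}\,(iii), $d<L/N<2\pi-d$. Hence
\[
|L-N\pi|<N\varepsilon\le\pi .
\]
Moreover $\cos l=\cos Nd=(-1)^N\cos N\varepsilon$. These two facts give \eqref{eq:N}. They also give $N\varepsilon=l$ for even $N$ and $N\varepsilon=\pi-l$ for odd $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2} and of Theorem~\ref{thm:3}\,{\rm(i)}]
The set $\pinA$ contains a geodesic if and only if $c=1$ and $\cos L=\cos l$. In that case \eqref{eq:N} has no solution, so every minimal curve is a geodesic by Proposition~\ref{prop:shape}.

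In all other cases Proposition~\ref{prop:shape} determines $N$ and $d$ from $l$ and $L$. Indeed, at most two integers satisfy $|L-N\pi|<\pi$, and if there are two, they have opposite parity. By Propositions~\ref{prop:pos} and \ref{prop:neg}, any two minimal curves are congruent. A congruence between two curves in $\pinA$ fixes $Q_0$ and $Q_1$. Since a global minimizer exists, every minimal curve is a global minimizer.
\end{proof}

\subsection{Non-uniqueness in hyperbolic space}

The first assertion of Theorem~\ref{thm:3} is contained in Proposition~\ref{prop:shape}. To prove (ii), we show that the amplitude $W$ of the minimizers must jump as $l$ varies.

\begin{proof}[Proof of Theorem~\ref{thm:3}\,{\rm(ii)}]
By assumption, $h'(w)/w\to\infty$ as $w\downarrow0$. Write $L=2T$, and let $e(l)$ be the minimal energy in $\pinA$. Any nonnegative $k\in L^1(0,T)$ with $\zeta(T)=\sinh(l/2)$ defines a symmetric competitor for $e(l)$. For a half-wave we have $F(W)=0$ and $h(W)-\lm>-P$, so
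\begin{equation}\label{eq:vertex}
h(W)-\lm=\sqrt{P^2+W^2}>W .
\end{equation}

\smallskip\noindent\textbf{Step 1.} \textsl{The minimal energy.}
Let $2\rho$ be the length of a hyperbolic circle of curvature $2$, and assume $T\ge\rho$. For $0\le t\le1$, take $k=2t$ on $[0,\rho]$ and $k=0$ on $(\rho,T]$. Then $\zeta(T)=\sinh T$ for $t=0$, $\zeta(T)<\sinh T$ for $t>0$, and $\zeta(T)\le0$ for $t=1$. By the intermediate value theorem,
\[
e(l)\le e_0:=2\rho f(2)\quad\text{for all }l\in[0,L),\qquad e(l)\to0\quad\text{as }l\uparrow L .
\]
Also, $e$ is upper semicontinuous. Indeed, let $k\in\Sim$ be the curvature of a minimizer for $l$. By \eqref{eq:adj}, $X(tk)$ has negative derivative at $t=1$. So all distances close to $l$ are realized by curvatures $tk$ with $t$ close to $1$.

\smallskip\noindent\textbf{Step 2.} \textsl{A forbidden amplitude.}
Fix $W_0>0$ so small that $\eta:=W_0-h(W_0)>0$. Fix $\delta\in(0,W_0)$ such that $2w\le\eta h'(w)$ on $[0,\delta]$. Suppose that a minimizer has $W=W_0$. Then $\lm<-\eta$ by \eqref{eq:vertex}, so
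\[
F'=2(\lm-h)h'+2w\le-\eta h'\qquad\text{on }[0,\delta].
\]
Since $F(\delta)>0$, this gives $F(w)\ge\eta(h(\delta)-h(w))$ on $[0,\delta]$. The part of the curve where $w\ge\delta$ has length at most $e_0/f(h'(\delta))$. Hence
\[
L\le2\int_0^\delta\frac{dw}{\sqrt{\eta(h(\delta)-h(w))}}+\frac{e_0}{f(h'(\delta))}=:L_0<\infty .
\]
From now on fix $L>\max\{L_0,2\rho\}$. Then no minimizer, for any $l$, has $W=W_0$.

\smallskip\noindent\textbf{Step 3.} \textsl{Both sides occur.}
Let $A_+$ be the set of $l\in[0,L)$ for which some minimizer has $W>W_0$, and define $A_-$ in the same way with $W<W_0$. By Step 2, $A_+\cup A_-=[0,L)$.

If $l=0$, then $\zeta(T)=0$, so $\cos\alpha=\zeta'(T)\le0$ and $\lm\ge0$. By \eqref{eq:vertex}, $h(W)>W$. As $h(w)/w$ is increasing, $W>W_0$. Thus $0\in A_+\setminus A_-$.

As $l\uparrow L$ we have $e(l)\to0$. So the curvature of the minimizers tends to $0$ in $L^1$, and $\alpha\to0$. For $l$ close to $L$ we therefore have $\lm<0$, and \eqref{eq:ode} gives $w''\le w$. By the maximum principle, $w(s)\ge W\sinh s/\sinh T$ on $[0,T]$. Together with $e(l)\to0$ this forces $W\to0$. Thus $A_-\ne\emptyset$.

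\smallskip\noindent\textbf{Step 4.} \textsl{Conclusion.}
We show that $A_+$ and $A_-$ are closed in $[0,L)$. Let $l_j\to l<L$, and let $k_j\in\Sim$ be curvatures of corresponding minimizers. The $k_j$ are monotone, and they are equi-integrable by Step 1. By Helly's theorem, a subsequence converges pointwise on $(0,T]$ and in $L^1$ to a monotone function $k$. This function gives a competitor for $l$. Its energy is at most $\liminf e(l_j)\le e(l)$, by Fatou's lemma and Step 1. So it is a minimizer, hence a simple half-wave.

The solutions of \eqref{eq:fermi} converge uniformly, and so do the functions $\sinh y_j$, by \eqref{eq:Sy}. Evaluating \eqref{eq:arch} at $r=T/2$ gives $P_j\to P$. Therefore $W_j=P_j\sinh Y_j\to W$. Since $W\ne W_0$, the claim follows.

As $[0,L)$ is connected, there is $l\in A_+\cap A_-$, and $l>0$ by Step 3. For this $l$ there are two minimizers whose maximal curvatures $h'(W)$ differ. They are not congruent.
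\end{proof}

\appendix
\section{Existence of minimizers}\label{app}

Since $L>l$, the set $\pinA$ contains smooth curves, so $\inf\W<\infty$. Take a minimizing sequence. Because $f(t)/t\to\infty$, its curvature functions $\bk_j$ are equi-integrable. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1$ to some $\bk$. We may also assume that the initial frames converge.

The moving frames are bounded and equicontinuous, so a further subsequence of them converges uniformly. Passing to the limit in their linear integral equation, we see that the limit is the moving frame of the curve with curvature $\bk$. This curve belongs to $\pinA$. The functional $\bk\mapsto\int_0^Lf(|\bk|)\,ds$ is convex and lower semicontinuous on $L^1$, hence weakly lower semicontinuous. So the limit curve is a minimizer.

\begin{thebibliography}{99}

\bibitem{Ant} S.~Antman, \textit{General solutions for plane extensible elasticae having nonlinear stress-strain laws}, Quart. Appl. Math. \textbf{26} (1968), 35--47.

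\bibitem{GS} M.~Ghomi and J.~I.~Stavroulakis, \textit{A quantitative Schur comparison theorem for curves in CAT(k) spaces}, arXiv:2607.15106.

\bibitem{GM} F.~Gruen and T.~Miura, \textit{Regularity and structure of non-planar $p$-elasticae}, arXiv:2501.07987.

\bibitem{LS} J.~Langer and D.~A.~Singer, \textit{The total squared curvature of closed curves}, J. Differential Geom. \textbf{20} (1984), 1--22.

\bibitem{Mad} J.~H.~Maddocks, \textit{Stability of nonlinearly elastic rods}, Arch. Rational Mech. Anal. \textbf{85} (1984), 311--354.

\bibitem{Miura} T.~Miura, \textit{Li--Yau type inequality for curves in any codimension}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~216.

\bibitem{MYpin} T.~Miura and K.~Yoshizawa, \textit{Pinned planar $p$-elasticae}, Indiana Univ. Math. J. \textbf{73} (2024); arXiv:2209.05721.

\bibitem{MYrig} T.~Miura and K.~Yoshizawa, \textit{General rigidity principles for stable and minimal elastic curves}, J. Reine Angew. Math. \textbf{810} (2024); arXiv:2301.08384.

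\bibitem{MYflat} T.~Miura and K.~Yoshizawa, \textit{Stability of flat-core pinned $p$-elasticae}, arXiv:2508.10314.

\bibitem{Ni} L.~Ni, \textit{A Schur's theorem via a monotonicity and the expansion module}, arXiv:2301.03732.

\bibitem{Sul} J.~M.~Sullivan, \textit{Curves of finite total curvature}, in: Discrete Differential Geometry, Birkh\"auser, 2008; arXiv:math/0606007.

\bibitem{Wat} K.~Watanabe, \textit{Planar $p$-elastic curves and related generalized complete elliptic integrals}, Kodai Math. J. \textbf{37} (2014), 453--474.

\bibitem{Y} K.~Yoshizawa, \textit{The critical points of the elastic energy among curves pinned at endpoints}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 403--423; arXiv:2103.11607.

\end{thebibliography}

\end{document}
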